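\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title[Euclidean rigidity from travel times]{Euclidean rigidity from travel times in infinitely many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth Riemannian metric on $\R^n$ that is Euclidean outside a compact set. A direction is invisible if every geodesic that arrives along a line in that direction departs along the same line. Bialy constructed non-flat metrics on the plane with three invisible directions and asked how many there can be. We show that every finite set of directions in the plane is invisible for some non-flat metric, and that no infinite set is. The rigidity statement needs no hypothesis on conjugate points or trapping. We prove it by converting absence of deflection into absence of time delay, and then finding a sum of squares whose integral is fixed by four angular derivatives of the delay. For $n\ge3$ the set of invisible directions can have dimension $n-2$, and we show that its dimension is no larger when the curvature is small. The planar rigidity theorem has an analogue for weak stationary gravitational fields, which we also prove.
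\end{abstract}

\maketitle

\section{Introduction}\label{section1}

\noindent A lens reveals itself by bending and delaying the light that crosses it. If no ray at all is affected, then there is no lens. It is natural to ask what can be concluded when the light comes from only some directions.

Let $g$ be a smooth Riemannian metric on $\R^n$, $n\ge2$, that equals the Euclidean metric $g_0$ outside a compact set. After rescaling, this set lies in the open unit ball $B$. All metrics below are of this kind. For a unit vector $\theta$, a \emph{$\theta$-ray} is a geodesic $\gamma$ of $g$ such that $\gamma(s)=y+s\theta$ for $s\le-1$, where $y\in\theta^\perp$.

\begin{definition}[Undeflected and invisible directions]\label{def:inv}
The direction $\theta$ is \emph{undeflected} if every $\theta$-ray has velocity $\theta$ for all large $s$. It is \emph{invisible} if, in addition, every $\theta$-ray departs along the line on which it arrived.
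\end{definition}

If every direction is invisible then $g$ is flat, by the boundary rigidity of Euclidean domains due to Michel \cite{Michel}, Gromov \cite{Gromov} and Croke \cite{Croke}. Motivated by the mirror systems of Plakhov and Roshchina \cite{PR}, Bialy \cite{Bialy} constructed non-flat metrics with $n(n+1)/2$ invisible directions, counted up to sign. This gives three in the plane. He raised the following question.

\begin{question}\label{question}
How large can the set of invisible directions of a non-flat metric be? Can it be infinite?
\end{question}

The question is a nonlinear form of a basic one in tomography. A compactly supported function on the plane is determined by its line integrals in any infinite set of directions, but in no finite set \cite{SSW}. The proof of uniqueness uses the analyticity of the Fourier transform, which has no evident counterpart for geodesics of an unknown smooth metric.

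The known nonlinear theorems need more data. Those of Pestov and Uhlmann \cite{PU} and of Burago and Ivanov \cite{BI} use all directions. The local theorem of Stefanov, Uhlmann and Vasy \cite{SUV} holds for $n\ge3$ and uses all directions nearly tangent to a convex hypersurface. Oksanen, Rakesh and Salo \cite{ORS} use finitely many plane waves, but they measure the whole scattered wave and not only its front. To our knowledge, it was not known whether the plane admits a non-flat metric with four invisible directions, or one with an open arc of them.

Our main result combines Theorems \ref{thm:plane} and \ref{thm:finite}, and answers Question \ref{question} completely in the plane.

\begin{theorem}\label{thm:main}
Let $\Theta$ be a set of directions in the plane. There is a non-flat metric for which every direction in $\Theta$ is invisible if and only if $\Theta$ is finite.
\end{theorem}

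For $n\ge3$ a simple example has an $(n-2)$-sphere of invisible directions. We prove that dimension $n-2$ cannot be exceeded when the curvature is small. We do not know whether the curvature bound can be dropped.

The rigidity proofs resemble the argument by which Paternain and Woolgar \cite{PW} characterized anti-de Sitter space among stationary spacetimes. First, the first variation formula ties trivial scattering to constant travel time. Second, constant travel time forces the rays to minimize. Third, a quantity of one sign is shown to have integral zero. In \cite{PW} the last step uses Santal\'o's formula, which requires rays in all directions. We have only the rays near one direction. Our replacement is a combination of the first four angular derivatives of the travel time which turns out to be a sum of squares. Related integrals of wedge products of distance functions appear in Ivanov's work on minimal fillings \cite{Ivanov}, and expansions of Hamilton--Jacobi solutions in the momentum are used for inverse problems in \cite{LTY}.

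For existence we take the travel time functions as unknowns, as Bialy did. With many directions they satisfy an underdetermined system, which we solve up to finitely many obstructions. We then cancel the obstructions against the quadratic effects of high-frequency wave packets. This strategy comes from gluing theory for the Einstein constraint equations \cite{Corvino,CR,MOT}.

Section \ref{section2} constructs the travel time functions. Section \ref{section3} proves rigidity in the plane and treats higher dimensions. Section \ref{section4} constructs metrics with any finite set of invisible directions. Section \ref{section5} extends planar rigidity to weak stationary gravitational fields, using time reversal as in \cite{PW} to remove the magnetic term. An appendix proves an analytic lemma needed in Section \ref{section4}.

\section{Background}\label{section2}

\subsection{Rays and travel times}
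Write $\Gamma_\theta(s,y)$ for the $\theta$-ray that arrives along $y+s\theta$. Since $B$ is convex, a ray that leaves $B$ is straight from then on. By the first variation formula, $g(\partial_s\Gamma_\theta,\partial_y\Gamma_\theta)$ does not depend on $s$. It vanishes for $s\le-1$, so
\begin{equation}\label{eq:gauss}
g(\partial_s\Gamma_\theta,\partial_y\Gamma_\theta)=0 .
\end{equation}
The next lemma is the counterpart for parallel rays of \cite[Proposition 4.12 and Lemma 4.14]{PW}.

\begin{lemma}[No deflection implies no delay]\label{lem:delay}
If $\theta$ is undeflected then $\Gamma_\theta:\R\times\theta^\perp\to\R^n$ is a diffeomorphism. The travel time $u_\theta:=s\circ\Gamma_\theta^{-1}$ obeys $|du_\theta|_g=1$, and $u_\theta(x)=x\cdot\theta$ outside $B$. Moreover, the set of undeflected directions is closed.
\end{lemma}

\begin{proof}
Rays with $|y|\ge1$ are straight lines. Each of the others is eventually outside $\bar B$ and moving outward, which is an open condition on $y$. By compactness there is an $s_1$ such that
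\[
\Gamma_\theta(s,y)=Y(y)+(s-\Delta(y))\theta\qquad(s\ge s_1),
\]
with $Y:\theta^\perp\to\theta^\perp$ and $\Delta$ smooth. Equation \eqref{eq:gauss} gives $d\Delta=0$. Since $\Delta=0$ for large $|y|$, the delay $\Delta$ vanishes. Following the outgoing line backward, we see that $\Gamma_\theta(s,y)=Y(y)+s\theta$ for all $s\ge1$.

If $dY(\eta)=0$, then the Jacobi field $\partial_\eta\Gamma_\theta$ vanishes for $s\ge1$. It then vanishes identically, so $\eta=0$. Thus $Y$ is a local diffeomorphism equal to the identity outside a compact set. It is therefore a covering of $\theta^\perp$, and hence a diffeomorphism.

Let $\Sigma=\{x\cdot\theta=-1\}$. A shortest path from $\Sigma$ to a point $q$ with $q\cdot\theta>-1$ is a segment of a $\theta$-ray. If $q\cdot\theta\ge1$, then exactly one $\theta$-ray passes through $q$, because $Y$ is bijective. Hence every $\theta$-ray minimizes the distance from $\Sigma$ for all $s\ge-1$. It follows that the rays have no focal points, do not return to $\Sigma$, and do not meet each other. They cover $\R^n$, so $\Gamma_\theta$ is a diffeomorphism.

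By \eqref{eq:gauss}, $\nabla u_\theta$ is the unit tangent of the rays. A point outside $B$ lies on a straight part of its ray, where $\Gamma_\theta(s,y)\cdot\theta=s$. Finally, the condition that $\partial_s\Gamma_\theta=\theta$ for all $y$ and all $s\ge1$ is closed in $\theta$.
\end{proof}

\subsection{Nearby directions}
Let $B_2$ be the closed ball of radius $2$, and let $\cA=B_2\setminus B$.

\begin{lemma}[A smooth family of travel times]\label{lem:family}
Let $\theta_0$ be undeflected. For $\theta$ near $\theta_0$ there are functions $u_\theta$ on $B_2$, smooth in $(\theta,x)$, with $|du_\theta|_g=1$. They agree with those of Lemma \ref{lem:delay} whenever $\theta$ is undeflected. Every first derivative of $u_\theta$ in $\theta$, taken at $\theta_0$, is constant along $\theta_0$-rays.
\end{lemma}

\begin{proof}
The set $\Gamma_{\theta_0}^{-1}(B_2)$ lies in $\{|s|\le2,\ |y|\le2\}$. So for $\theta$ near $\theta_0$, the map $\Gamma_\theta$ embeds $\{|s|\le3,\ |y|\le3\}$, and the interior of the image contains $B_2$. Define $u_\theta=s\circ\Gamma_\theta^{-1}$ using this embedding. Then $|du_\theta|_g=1$ by \eqref{eq:gauss}. Differentiating this identity in $\theta$ gives $g(\nabla u_\theta,\nabla\partial_\theta u_\theta)=0$.
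\end{proof}

\section{Two answers to Question \ref{question}}\label{section3}

\subsection{The answer in the plane}
We regard $\theta$ both as an angle and as a unit vector, and use primes for derivatives in the angle. An oriented orthonormal coframe identifies a cotangent plane with $\mathbb C$, and then $\alpha\wedge\beta=\operatorname{Im}(\bar\alpha\beta)\,dA$, where $dA$ is the area form.

\begin{lemma}[A sum of squares]\label{lem:squares}
Let $E(\theta)=e^{i\phi(\theta)}$ be a smooth curve of unit covectors at a point, and put $\sigma=\phi'$. Then $E\wedge E'=\sigma\,dA$, $E'\wedge E''=\sigma^3dA$, and
\begin{equation}\label{eq:squares}
E\wedge E'-2E'\wedge E''+\tfrac43E''\wedge E'''+\tfrac13E'\wedge E''''
=\sigma\left[(\sigma^2-1)^2+5\sigma'^2\right]dA .
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{gather*}
E'=i\sigma E,\qquad E''=(-\sigma^2+i\sigma')E,\qquad E'''=\big(-3\sigma\sigma'+i(\sigma''-\sigma^3)\big)E,\\
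\operatorname{Re}(\bar EE'''')=\sigma^4-4\sigma\sigma''-3\sigma'^2 .
\end{gather*}
The first two formulas of the lemma follow, as do
\[
E''\wedge E'''=(\sigma^5+3\sigma\sigma'^2-\sigma^2\sigma'')\,dA,\qquad
E'\wedge E''''=(-\sigma^5+3\sigma\sigma'^2+4\sigma^2\sigma'')\,dA .
\]
Substituting these into the left side of \eqref{eq:squares} gives the right side.
\end{proof}

\begin{theorem}[Planar rigidity]\label{thm:plane}
Let $n=2$. If infinitely many directions are undeflected, then $g=\psi^*g_0$ for a diffeomorphism $\psi$ of $\R^2$ that is the identity outside $B$.
\end{theorem}

\begin{proof}
Let $\theta_0$ be an accumulation point of undeflected directions. It is undeflected by Lemma \ref{lem:delay}. Take $u_\theta$ from Lemma \ref{lem:family}, and write $u^{(k)}=\partial_\theta^ku_\theta|_{\theta=\theta_0}$.

For $x\in\cA$, the function $\theta\mapsto u_\theta(x)-x\cdot\theta$ has zeros accumulating at $\theta_0$, so all its derivatives vanish there. Thus on $\cA$ each $u^{(k)}$ is the same linear function as for the Euclidean metric. By Stokes' theorem, the integral over $B_2$ of
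\begin{equation}\label{eq:Omega}
\Omega:=du^{(0)}\wedge du^{(1)}-2\,du^{(1)}\wedge du^{(2)}+\tfrac43\,du^{(2)}\wedge du^{(3)}+\tfrac13\,du^{(1)}\wedge du^{(4)}
\end{equation}
is also the same as for the Euclidean metric.

Apply Lemma \ref{lem:squares} at each point, with $E(\theta)=du_\theta$. For the Euclidean metric $\sigma\equiv1$, and so $\Omega=0$. Hence for $g$ we have, at $\theta=\theta_0$,
\begin{equation}\label{eq:zero}
\int_{B_2}\sigma\left[(\sigma^2-1)^2+5\sigma'^2\right]dA=0 .
\end{equation}

The function $u^{(1)}$ is constant along $\theta_0$-rays, and on their incoming parts it is the coordinate $y=x\cdot\theta_0'$. So $(u^{(0)},u^{(1)})=\Gamma_{\theta_0}^{-1}$ is an orientation-preserving diffeomorphism. Since $du^{(0)}\wedge du^{(1)}=\sigma\,dA$, we have $\sigma>0$. Now \eqref{eq:zero} forces $\sigma\equiv1$, which says that $du^{(0)}=E$ and $du^{(1)}=iE$ are orthonormal. Therefore $\psi=u^{(0)}\theta_0+u^{(1)}\theta_0'$ is an isometry to the Euclidean plane. It is the identity on $\cA$, and we extend it by the identity.
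\end{proof}

\subsection{The answer in higher dimensions}
For $n\ge3$, infinite invisible sets are easy to find.

\begin{proposition}[A sphere of invisible directions]\label{prop:example}
Let $f>0$ be a non-constant smooth function with $f-1$ supported in $B$. Then $g=dx_1^2+\dots+dx_{n-1}^2+f^2dx_n^2$ is not flat, and every direction orthogonal to the $x_n$-axis is invisible.
\end{proposition}

\begin{proof}
The hyperplanes $x_n=\mathrm{const}$ are totally geodesic and Euclidean, so the lines they contain are geodesics. The sectional curvature of the $(x_1,x_n)$-plane is $-\partial_1^2f/f$, which is not identically zero.
\end{proof}

Taking $f$ close to $1$ shows that the following bound on the dimension is sharp.

\begin{theorem}[Rigidity for small curvature]\label{thm:higher}
For each $n\ge3$ there is an $\epsilon_n>0$ with the following property. If $g$ is not flat and its sectional curvatures obey $|\sec|\le\epsilon_n$, then the set of undeflected directions is covered by finitely many smooth embedded hypersurfaces of $\mathbb S^{n-1}$. In particular, its Hausdorff dimension is at most $n-2$.
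\end{theorem}

\begin{proof}
Let $\theta_0$ be undeflected. We claim that for some $x\in\cA$ the function $F(\theta)=u_\theta(x)-x\cdot\theta$ has a nonzero derivative of some order $k\le4$ at $\theta_0$.

The claim implies the theorem. Indeed, take $k$ minimal, and choose coordinates in which $\partial_1^kF\ne0$ near $\theta_0$. The nearby undeflected directions are zeros of $F$, so they lie in the union of the hypersurfaces $\{\partial_1^jF=0,\ \partial_1^{j+1}F\neq0\}$ for $0\le j<k$. The set of undeflected directions is compact, so finitely many such hypersurfaces cover it.

Suppose that the claim is false. Take $\theta_0=e_1$, and write nearby directions as $\theta(p)=(\sqrt{1-|p|^2},p)$ with $p\in\R^{n-1}$. The derivative $\partial_pu$ at $p=0$ is constant along $\theta_0$-rays and equals $(x_2,\dots,x_n)$ on $\cA$. Hence $\theta_0$ is invisible, and $\Gamma_{\theta_0}$ is the identity outside $B$. In the coordinates $(s,y)$ given by $\Gamma_{\theta_0}$, the dual metric is $\partial_s^2+H^{ij}\partial_i\partial_j$, and the matrix $e:=H-I$ vanishes outside $B$.

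A ray spends time at most $2$ in $B$. So by the Jacobi equation we can choose $\epsilon_n$ to ensure that $|e|\le\frac13$ in the Hilbert--Schmidt norm.

Let $\nabla$ and $\dv$ now refer to the Euclidean coordinates $y$. Expand
\[
u_{\theta(p)}=s\sqrt{1-|p|^2}+p\cdot y+v_2+v_3+v_4+O(|p|^5),
\]
where $v_k(s,y;p)$ is a homogeneous polynomial of degree $k$ in $p$. By assumption each $v_k$ vanishes on $\cA$. Write $v_2=-\frac12W(p,p)$ with $W$ a symmetric matrix field. The equation $\partial_su=\sqrt{1-H(\nabla u,\nabla u)}$ gives
\begin{equation}\label{eq:hierarchy}
\begin{split}
\partial_sW&=e,\\
\partial_sv_3&=\tfrac12H(p,\nabla W(p,p)),\\
-8\,\partial_sv_4&=8H(p,\nabla v_3)+H(\nabla W(p,p),\nabla W(p,p))+H(p,p)^2-|p|^4 .
\end{split}
\end{equation}
We integrate the last line over $B_2$ against $ds\,dy$. Since $H=I+\partial_sW$, integration by parts gives
\[
\int H(p,\nabla v_3)=\int\dv(Wp)\,\partial_sv_3,\qquad
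\int\left(H(p,p)^2-|p|^4\right)=\int e(p,p)^2 .
\]
Therefore
\begin{equation}\label{eq:higher}
\int\Big[4\dv(Wp)\,H(p,\nabla W(p,p))+H(\nabla W(p,p),\nabla W(p,p))+e(p,p)^2\Big]=0 .
\end{equation}

Average \eqref{eq:higher} over a standard Gaussian vector $p$. With $d^a=\partial_jW^{aj}$ and $\tau=\tr W$, the integrand becomes
\[
4H(d,\nabla\tau)+H(\nabla\tau,\nabla\tau)+8|d|^2+8d^ae^{bl}\partial_lW^{ab}
+2H(\nabla W^{ab},\nabla W^{ab})+(\tr e)^2+2|e|^2,
\]
where repeated indices are summed. The first two terms together are at least $-4H(d,d)$. Using $|e|\le\frac13$, the whole expression is at least
\[
\tfrac83|d|^2-\tfrac83|d||\nabla W|+\tfrac43|\nabla W|^2+2|e|^2\ \ge\ 2|e|^2 .
\]
Hence $e=0$ and $g$ is flat, a contradiction.
\end{proof}

\section{Finite sets of directions}\label{section4}

\subsection{The existence result}
In this section $n=2$. The following result completes the proof of Theorem \ref{thm:main}.

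\begin{theorem}[Finite invisibility]\label{thm:finite}
Let $\Theta$ be a finite set of directions in the plane, and let $r\ge0$. There are smooth non-flat metrics, arbitrarily $C^r$-close to $g_0$, for which every direction in $\Theta$ is invisible.
\end{theorem}

The proof is given in Subsection \ref{section4.4}.

\subsection{The equations}
If $\theta$ is invisible then so is $-\theta$. We may therefore assume that $\Theta=\{\theta_1,\dots,\theta_N\}$, where $N\ge2$ and no two of the $\theta_i$ are parallel. Let $\eta_i$ be $\theta_i$ rotated by a right angle, and let $D$ be the closed disc of radius $\frac12$ about the origin.

The unknown is $U=(h,w_1,z_1,\dots,w_N,z_N)$, where $h$ is a symmetric matrix field and the $w_i,z_i$ are functions, all supported in $D$. Put
\[
G=I+h,\qquad g=G^{-1},\qquad u_i=x\cdot\theta_i+w_i,\qquad y_i=x\cdot\eta_i+z_i .
\]
We seek $U$, with $h$ small, such that
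\begin{equation}\label{eq:system}
G(du_i,du_i)=1,\qquad G(du_i,dy_i)=0\qquad(1\le i\le N).
\end{equation}
These equations make $\theta_i$ invisible. Indeed, the gradient lines of $u_i$ are then unit speed geodesics along which $y_i$ is constant. They leave $B$ because $u_i$ is bounded there. Outside $D$ they have velocity $\theta_i$, and $y_i=x\cdot\eta_i$.

Write \eqref{eq:system} as $LU+\cN(U)=0$, where $L$ is linear and $\cN$ is a polynomial in $(h,\nabla w,\nabla z)$ with only quadratic and cubic terms. Let $Q$ be the quadratic part of $\cN$. The $i$th pairs of components of $L$ and $Q$ are
\begin{equation}\label{eq:LQ}
\begin{split}
L_iU&=\big(2\partial_{\theta_i}w_i+h(\theta_i,\theta_i),\ \ \partial_{\theta_i}z_i+\partial_{\eta_i}w_i+h(\theta_i,\eta_i)\big),\\
Q_i(U)&=\big(|\nabla w_i|^2+2h(\theta_i,\nabla w_i),\ \ \nabla w_i\cdot\nabla z_i+h(\theta_i,\nabla z_i)+h(\eta_i,\nabla w_i)\big).
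\end{split}
\end{equation}

Let $\cP$ be the space of tuples $P=(a_i,b_i)_{i=1}^N$ of polynomials of degree less than $2N-1$ such that $\langle P,LU\rangle_{L^2}=0$ for all smooth $U$ supported in $D$. This is a finite-dimensional space. Testing against $U$ with $h$ a multiple of $I$ and $w=z=0$ shows that
\begin{equation}\label{eq:trace}
\textstyle\sum_ia_i=0\qquad\text{for every }P\in\cP .
\end{equation}
We write $\|U\|_t$ for the $H^t$ norm of $(h,\nabla w,\nabla z)$.

\subsection{Auxiliary lemmas}
The first lemma says that $\cP$ contains all the obstructions to solving \eqref{eq:system}. We prove it in Appendix \ref{appendix}.

\begin{lemma}[Reduction to finitely many equations]\label{lem:reduction}
Fix an integer $\ell\ge6$. To each smooth $V$ supported in $D$, with $LV=0$ and $\|V\|_\ell$ small, one can assign a smooth $U=U(V)$ supported in $D$ such that
\begin{itemize}
\item[i)] $U$ depends continuously on $V$ in the norm $\|\cdot\|_\ell$, and $\|U-V\|_\ell\le C\|V\|_\ell^2$;
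\item[ii)] if $\langle P,\cN(U)\rangle=0$ for all $P\in\cP$, then $U$ solves \eqref{eq:system}.
\end{itemize}
\end{lemma}

The second lemma says that, at quadratic order, no obstruction has a definite sign.

\begin{lemma}[Wave packets]\label{lem:packets}
There are smooth solutions $V_1,\dots,V_M$ of $LV=0$, with $M\ge1$ and with disjoint supports in $D$, such that
\begin{itemize}
\item[i)] the $h$-component of $V_j$ is $m_jI$ for a function $m_j\not\equiv0$;
\item[ii)] the convex hull of the functionals $q_j=\langle\,\cdot\,,Q(V_j)\rangle\in\cP^*$ contains $0$ in its interior.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi_i=\prod_{j\ne i}\partial_{\theta_j}^2$. For any smooth $\varphi$ supported in $D$, the formulas
\[
m=\prod_j\partial_{\theta_j}^2\varphi,\qquad h=mI,\qquad
w_i=-\tfrac12\partial_{\theta_i}\Pi_i\varphi,\qquad z_i=\tfrac12\partial_{\eta_i}\Pi_i\varphi
\]
define a solution $V$ of $LV=0$.

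Fix a unit vector $\xi$ orthogonal to none of the $\theta_i$, and put $\tau_i=(\eta_i\cdot\xi)/(\theta_i\cdot\xi)$. Fix a smooth $\chi$ supported in $D$ with $\int\chi^2=8$. Take $\varphi$ to be the constant multiple of $\lambda^{-2N}\chi\cos(\lambda\,\xi\cdot x)$ for which $m=\chi\cos(\lambda\,\xi\cdot x)+O(\lambda^{-1})$ as $\lambda\to\infty$. Up to errors $O(\lambda^{-1})$, we have
\[
\nabla w_i=-\tfrac m2(\theta_i+\tau_i\eta_i),\qquad \nabla z_i=\tfrac m2\tau_i(\theta_i+\tau_i\eta_i),
\]
and so by \eqref{eq:LQ},
\[
Q_i(V)=\tfrac{m^2}4\big(\tau_i^2-3,\ -\tau_i(1+\tau_i^2)\big).
\]
Let $\lambda\to\infty$, and then shrink the support of $\chi$ to an interior point $x$ of $D$. The functional $\langle\,\cdot\,,Q(V)\rangle$ converges to
\[
q_{x,\xi}(P)=\sum_i\left[a_i(x)(\tau_i^2-3)-b_i(x)\tau_i(1+\tau_i^2)\right].
\]

We show that each nonzero $P\in\cP$ has $q_{x,\xi}(P)>0$ for some $(x,\xi)$. As $\xi$ tends to $\eta_i$, the number $\tau_i$ tends to $+\infty$ from one side and to $-\infty$ from the other, while the other $\tau_j$ stay bounded. If $b_i(x)\ne0$ for some $i$ and some interior point $x$, then $q_{x,\xi}(P)$ therefore takes both signs. Otherwise all the $b_i$ vanish. Then \eqref{eq:trace} gives $a_i(x)>0$ for some $i$ and $x$, and $q_{x,\xi}(P)\to+\infty$ as $\xi\to\eta_i$.

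By the separation theorem, $0$ is interior to the convex hull of the $q_{x,\xi}$. It is then interior to the convex hull of finitely many of them, say those at $(x_j,\xi_j)$ for $1\le j\le M$. (If $\cP=0$, take any one.) This property is stable under small perturbations. We may therefore take the $x_j$ to be distinct, and then replace each $q_{x_j,\xi_j}$ by the functional of a wave packet supported close to $x_j$.
\end{proof}

\subsection{Proof of the existence result}\label{section4.4}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $\ell\ge\max(6,r+2)$. By Lemma \ref{lem:packets}, the linear map $c\mapsto\sum_jc_jq_j$ from $\R^M$ to $\cP^*$ is onto, and it vanishes at some $c^*$ with positive entries. Let $J$ be a right inverse of this map. Choose a closed ball $Z\subset\cP^*$ about $0$ such that $c(\zeta)=c^*+J\zeta$ has positive entries for all $\zeta\in Z$.

For small $\epsilon>0$, set
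\[
U_{\epsilon,\zeta}=U\Big(\epsilon\sum_j\sqrt{c_j(\zeta)}\,V_j\Big),\qquad
F_\epsilon(\zeta)=\epsilon^{-2}\langle\,\cdot\,,\cN(U_{\epsilon,\zeta})\rangle\in\cP^* .
\]
The $V_j$ have disjoint supports. So by Lemma \ref{lem:reduction}(i), the map $F_\epsilon$ is continuous and
\[
F_\epsilon(\zeta)=\sum_jc_j(\zeta)q_j+O(\epsilon)=\zeta+O(\epsilon)
\]
uniformly on $Z$. For small $\epsilon$, Brouwer's theorem gives a fixed point of $\zeta\mapsto\zeta-F_\epsilon(\zeta)$ in $Z$. There $F_\epsilon$ vanishes, so $U_{\epsilon,\zeta}$ solves \eqref{eq:system} by Lemma \ref{lem:reduction}(ii).

Let $m=\sum_j\sqrt{c_j(\zeta)}\,m_j$. Then $G=(1+\epsilon m)I+O(\epsilon^2)$ in $C^{\ell-2}$. Thus $g\to g_0$ in $C^r$ as $\epsilon\to0$, and the Gauss curvature of $g$ is $\frac\epsilon2\Delta m+O(\epsilon^2)$, where $\Delta$ is the Euclidean Laplacian. Since $m_1$ is nonzero and compactly supported, $\Delta m_1\not\equiv0$. Hence $\sup|\Delta m|$ has a positive lower bound for $\zeta\in Z$, and $g$ is not flat when $\epsilon$ is small.
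\end{proof}

\section{Stationary spacetimes}\label{section5}

\noindent Consider the spacetime $-(dt+\omega)^2+g$ on $\R\times\R^2$, where $g-g_0$ and the 1-form $\omega$ are supported in $B$. Its light rays project to the magnetic geodesics of $(g,\omega)$, and their travel time is the action $\int(|\dot\gamma|_g-\omega(\dot\gamma))\,ds$; see \cite[Appendix A]{PW}. We define rays and undeflected directions as before, using unit speed magnetic geodesics.

The difficulty is that $\omega$ adds a term to \eqref{eq:zero} that has no pointwise sign. This term is odd under time reversal, so we can remove it by combining opposite directions. The cancellation leaves an error that we can absorb when the field is weak.

\begin{theorem}[Stationary rigidity]\label{thm:stationary}
There is an $\epsilon>0$ with the following property. Suppose that $\|g-g_0\|_{C^2}+\|\omega\|_{C^2}<\epsilon$, and that for infinitely many $\theta$ both $\theta$ and $-\theta$ are undeflected. Then $g$ is flat and $d\omega=0$, so the spacetime is flat.
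\end{theorem}

\begin{proof}
For small $\epsilon$ the magnetic flow is $C^1$-close to the straight line flow, so for every $\theta$ the $\theta$-rays foliate $B_2$. Let $E(\theta)$ be the unit covector field dual to their tangents. Let $u_\theta$ be the action along them, normalized to equal $x\cdot\theta$ on their incoming parts. The first variation formula (compare \cite[Lemma 4.8]{PW}) gives $du_\theta=E(\theta)-\omega$. If $\theta$ is undeflected then $du_\theta=\theta$ on the connected set $\cA$, and so $u_\theta=x\cdot\theta$ there.

Reverse time by setting $v_\theta=-u_{-\theta}$ and $\tilde E(\theta)=-E(-\theta)$, where $-\theta$ is the opposite unit vector. Then $dv_\theta=\tilde E+\omega$. Write
\[
E=e^{i\phi},\quad \tilde E=e^{i\tilde\phi},\quad \sigma=\phi',\quad \tilde\sigma=\tilde\phi',\quad \delta=\tilde\phi-\phi .
\]
For small $\epsilon$, both $\sigma$ and $\tilde\sigma$ are close to $1$.

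Let $\theta_0$ be an accumulation point of the given directions. As in the proof of Theorem \ref{thm:plane}, the derivatives $u^{(k)}$ and $v^{(k)}$ at $\theta_0$ take their Euclidean values on $\cA$. For $k\ge1$ their differentials are $E^{(k)}$ and $\tilde E^{(k)}$. The function $f=\frac12(u^{(0)}+v^{(0)})$ obeys $df=\frac12(E+\tilde E)$, in which $\omega$ has cancelled.

Let $\Omega_u$ be the form \eqref{eq:Omega} with $u^{(0)}$ replaced by $f$, and define $\Omega_v$ likewise from the $v^{(k)}$. Put
\[
\Psi\,dA=\Omega_u+\Omega_v+d(u^{(1)}-v^{(1)})\wedge d(u^{(2)}-v^{(2)}) .
\]
This form vanishes in the Euclidean case, so $\int_{B_2}\Psi\,dA=0$ by Stokes' theorem.

We have $df\wedge E'=\frac12\sigma(1+\cos\delta)\,dA$ and $E'\wedge\tilde E''=(\sigma\tilde\sigma'\sin\delta+\sigma\tilde\sigma^2\cos\delta)\,dA$. Exchanging the roles of $E$ and $\tilde E$ gives two more such formulas, with $\delta$ replaced by $-\delta$. Together with Lemma \ref{lem:squares}, they yield
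\begin{align*}
\Psi={}&\sigma(\sigma^2-1)^2+\tilde\sigma(\tilde\sigma^2-1)^2
+(\sigma+\tilde\sigma)\left[(\sigma-\tilde\sigma)^2+(\sigma\tilde\sigma-\tfrac12)(1-\cos\delta)\right]\\
&+5\sigma\sigma'^2+5\tilde\sigma\tilde\sigma'^2+(\tilde\sigma\sigma'-\sigma\tilde\sigma')\sin\delta .
\end{align*}
Minimize the second line over $\sigma'$ and $\tilde\sigma'$, and use $\sin^2\delta\le2(1-\cos\delta)$. We obtain
\[
\Psi\ge\sigma(\sigma^2-1)^2+\tilde\sigma(\tilde\sigma^2-1)^2
+\left[(\sigma+\tilde\sigma)(\sigma\tilde\sigma-\tfrac12)-\frac{\sigma^3+\tilde\sigma^3}{10\sigma\tilde\sigma}\right](1-\cos\delta).
\]
The bracket equals $\frac45$ when $\sigma=\tilde\sigma=1$, so it is positive for small $\epsilon$. Since $\Psi$ has integral zero, we conclude that $\sigma\equiv1$ and $E=\tilde E$ at $\theta_0$.

It follows that $2\omega=d(v^{(0)}-u^{(0)})$ is exact. Also $df=E$ and $du^{(1)}=iE$ are orthonormal, so $g$ is flat.
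\end{proof}

\appendix

\section{The reduction lemma used in Section \ref{section4}}\label{appendix}

\noindent All functions here are supported in $D$, and $\|f\|_t^2=\sum_{|\alpha|\le t}\|\partial^\alpha f\|_{L^2}^2$. We use the following result of Costabel and McIntosh \cite{CM} on Bogovski\u{\i}'s operator. Let $\chi$ be smooth and supported in the interior of $D$, with $\int\chi=1$. There are pseudodifferential operators $T_1,T_2$ of order $-1$, preserving the property of being supported in $D$, such that
\begin{equation}\label{eq:bog}
f=\partial_1T_1f+\partial_2T_2f+\Big(\int f\Big)\chi .
\end{equation}

\begin{lemma}[A right inverse]\label{lem:inverse}
There is a linear operator $R$, preserving support in $D$, such that $LRf=f$ whenever $f$ is orthogonal to $\cP$. For all integers $t\ge1$ it obeys
\begin{equation}\label{eq:tame}
\|Rf\|_t\le C_0\|f\|_t+C_t\|f\|_{t-1},
\end{equation}
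where $C_0$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $k=2N-1$. Iterating \eqref{eq:bog} gives
\[
f=\sum_{|\alpha|=k}\partial^\alpha T_\alpha f+Kf,
\]
where $T_\alpha$ has order $-k$, and $Kf$ lies in the span $X$ of the $\partial^\beta\chi$ with $|\beta|<k$. The space $X$ is dual to the polynomials of degree less than $k$. Hence $Kf$ is the unique element of $X$ with the same moments of order less than $k$ as $f$.

The symbols of $\partial_{\theta_i}^2$ and of $\Pi_i=\prod_{j\ne i}\partial_{\theta_j}^2$ are coprime binary forms of degrees $2$ and $2N-2$. Their resultant is nonzero, so the ideal they generate contains every form of degree $k$. Therefore, for each $i$,
\[
f-Kf=\partial_{\theta_i}^2F_1+\Pi_iF_2,
\]
where $F_1$ and $F_2$ are obtained from $f$ by operators of orders $-2$ and $2-2N$.

We realize both terms in the range of $L$. The choice $w_i=\frac12\partial_{\theta_i}F$, $z_i=-\frac12\partial_{\eta_i}F$ gives $L_iU=(\partial_{\theta_i}^2F,0)$, and the choice $z_i=\partial_{\theta_i}F$ gives $L_iU=(0,\partial_{\theta_i}^2F)$. Neither affects any other component of $LU$. Next, take $h=(\Pi_iF_2)A$, with $A$ a constant symmetric matrix chosen so that $L_iU$ is $(\Pi_iF_2,0)$ or $(0,\Pi_iF_2)$. For $j\neq i$, this contributes constant multiples of $\Pi_iF_2$ to $L_jU$. Each has the form $\partial_{\theta_j}^2F$, with $F$ obtained from $f$ by an operator of order $-2$, so the preceding choices remove it.

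We thus obtain an operator $R_0$ on $2N$-tuples with $LR_0=I-K$. The map from $f$ to the components $(h,\nabla w,\nabla z)$ of $R_0f$ is pseudodifferential of order $0$. Commuting it with $\partial^\alpha$ gives \eqref{eq:tame} for $R_0$.

Let $X_0\subset X^{2N}$ consist of the $KLU$ with $U$ smooth. By the definition of $\cP$, it is the annihilator of $\cP$ in $X^{2N}$. Since $KLU=L(U-R_0LU)$, there is a linear map $S$ from $X^{2N}$ to smooth tuples with $LS=I$ on $X_0$. Put $R=R_0+SK$. If $f\perp\cP$ then $Kf\in X_0$, so $LRf=f$. The finite rank smoothing operator $SK$ does not affect \eqref{eq:tame}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Since $H^\ell$ is an algebra, the map $U\mapsto V-R\cN(U)$ is a contraction of a small ball $\{\|U\|_\ell\le\rho\}$ whenever $\|V\|_\ell\le\rho/2$. Its fixed point $U$ satisfies (i). Also $LU+\cN(U)=\cN(U)-LR\cN(U)$, so (ii) follows from Lemma \ref{lem:inverse}.

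It remains to show that $U$ is smooth. Let $U^0=V$ and $U^{j+1}=V-R\cN(U^j)$. These iterates are smooth, lie in the ball, and converge to $U$. For $t>\ell$, apply the Leibniz rule to $\cN(U^j)$. The terms in which all $t$ derivatives fall on one factor have coefficients bounded by $C_1\rho$, with $C_1$ independent of $t$. In every other term, all factors but one carry at most $t/2$ derivatives, and these are bounded in $L^\infty$ by a multiple of $\|U^j\|_{t-1}$. With \eqref{eq:tame}, this gives
\[
\|U^{j+1}\|_t\le\|V\|_t+C_0C_1\rho\,\|U^j\|_t+C_t'\big(1+\|U^j\|_{t-1}\big)^3 .
\]
Choose $\rho$ with $C_0C_1\rho\le\frac12$. By induction on $t$, the iterates are bounded in every norm $\|\cdot\|_t$. Hence $U$ is smooth.
\end{proof}

\end{document}
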